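\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\gfd}{gfd}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\frob}{^{\mathrm F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the global dimension of Schur algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the good filtration dimension and the global dimension of the
Schur algebra $S(n,r)$ for all $n$ and $r$ and in every characteristic $p$.
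The answer is an explicit recursion on the base $p$ digits of $n$ and $r$.
It contains Totaro's formula for $n\ge r$ and Parker's formula for $p>n$.
We also determine both dimensions for the $q$-Schur algebra at every root of
unity, over a field of any characteristic.
\end{abstract}
\maketitle

\section*{Introduction}

This paper is concerned with the largest good filtration dimension of a
polynomial $\GL_n$-module of degree $r$ in characteristic $p$. Twice this
number is the global dimension of the Schur algebra $S(n,r)$, by a theorem of
Mazorchuk and Ovsienko~\cite{MO}.

Parker~\cite{P2} computed the good filtration dimension of the Weyl modules
and simple modules of regular highest weight, using translation functors. She
deduced that $\glob S(n,r)=2(n-1)\fl{r/p}$ if $p>n$, or if $n=p$ and $p$
divides $r$. For $p<n$ there are no regular weights, and a different method is
needed.

We remove all restrictions on $n$, $r$ and $p$ (theorems~\ref{thm:main}
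and~\ref{thm:classical}). Let $Q$ be the largest power of $p$ not exceeding
$n$, and write $n=aQ+n'$ and $r=jQ+r'$ with $0\le n',r'<Q$. Let $\sigma$
denote the sum of the digits in base $p$. For odd $p$ the result is
$\glob S(n,r)=2\bigl(r-\delta(n,r)\bigr)$, where
$$
\delta(n,r)=\begin{cases}
j-(a-1)\fl{j/p}+\min\{\delta(n',r'),\ \sigma(r')+\fl{j/p}\}&\text{if }a\ge2,\\
j+\min\{\delta(n',r'),\ \sigma(r')+j\}&\text{if }a=1,
\end{cases}
$$
with $\delta(0,0)=0$ and $\delta(0,r)=\infty$ for $r>0$. For $p=2$ the minimum
may have a third term. The $q$-Schur algebras are covered by the same proof
(theorem~\ref{thm:quantum}).

The proof has two parts. Ringel duality and Steinberg's tensor product theorem
reduce the problem to the case where the maximum is attained at a restricted
weight. In that case we may tensor with a tilting module which lies in the
tensor ideal generated by each exterior power (corollary~\ref{cor:divisible}).
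We then show that such a factor forces cancellation in the bar complex of the
exterior algebra (lemma~\ref{lem:step}). This is the main new step, and it
gives an upper bound which matches a direct construction.

Totaro~\cite{Tot} proved that $\glob S(n,r)\le 2(r-\sigma(r))$, with equality
for $n\ge r$. Donkin~\cite[4.8]{Dbk} obtained the quantum analogue, and Fang,
Hu and Koenig~\cite{FHK} treated the individual blocks for $n\ge r$. The cases
$n=2,3$, and $n=2$ in the quantum setting, are in Parker's earlier
paper~\cite{P1}. See~\cite{CE} for recent work on $S(p,2p)$. Apart from these
results and the classification of the semisimple Schur algebras, we know of no
earlier exact values. According to~\cite{P2}, the thesis~\cite{Pth} contains
conjectural values. We have not seen them and make no comparison.

Several ingredients come from earlier work. Bar complexes and the splitting of
divided powers along the digits of $r$ are used by Totaro, and Parker's upper
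bound in~\cite{P2} combines that splitting with the Koszul complex. The
classical case of lemma~\ref{lem:twist} is essentially known from work of
Akin, Cha{\l}upnik and Touz\'e~\cite{Akin,Cha,Tou}, and related quantum
computations are in~\cite{Det}. The way the digits of $n$ enter was suggested
by the semisimplification of tilting modules in~\cite{BEEO}. Tilting
resolutions and tensor ideals are studied together by Gruber~\cite{Gru}. We do
not determine the good filtration dimension of each individual module of
singular highest weight, but only the maximum in each degree.

\section{Preliminaries}

Let $k$ be an algebraically closed field. We treat two cases at once. In the
\emph{classical case} $k$ has characteristic $p>0$, the group $G=G(n)$ is
$\GL_n(k)$, and we put $l=p$. In the \emph{quantum case} $G(n)$ is the quantum
group of Dipper and Donkin~\cite{DD} at a primitive $l$th root of unity,
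$l\ge2$, and $p$ is the characteristic of $k$, with the convention that
$p=\infty$ in characteristic zero. Until section~\ref{sect:quantum}, $S(n,r)$
denotes the Schur algebra in either case. A bar marks objects attached to the
ordinary group $\bar G(n)=\GL_n(k)$. The Frobenius twist of a
$\bar G(n)$-module $N$ is the $G(n)$-module $N\frob$, whose weights are those
of $N$ multiplied by $l$. Our general references are~\cite{Jan},
\cite{Dq} and~\cite{Dbk}.

All modules are finite dimensional. We write $L(\lambda)$, $\Delta(\lambda)$,
$\nabla(\lambda)$ and $T(\lambda)$ for the simple, Weyl, induced and
indecomposable tilting modules. A module is \emph{good} if it is filtered by
induced modules. The \emph{good filtration dimension} $\gfd M$ of $M\ne0$ is
the largest $i$ such that $\Ext^i_G(\Delta(\lambda),M)\neq0$ for some
$\lambda$. It is also the least length of a resolution
$0\to M\to M_0\to M_1\to\cdots$ by good modules~\cite{FP}. If $\Pi$ is a finite
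saturated set of dominant weights, then $\Ext$ groups and good filtration
dimensions over the generalised Schur algebra $S(\Pi)$ agree with those over
$G$. We put
$$g(n,r)=\max\{\gfd M\mid M\text{ an }S(n,r)\text{-module}\},\qquad
\delta(n,r)=r-g(n,r),$$
and we set $g(0,0)=\delta(0,0)=0$ and $\delta(0,r)=\infty$ for $r>0$.

The \emph{place values} are $Q_0=1$ and $Q_t=lp^{t-1}$ for $t\ge1$. The
\emph{radices} are $\rho_0=l$ and $\rho_t=p$ for $t\ge1$. Each $r\ge0$ is
uniquely of the form $\sum r_tQ_t$ with digits $0\le r_t<\rho_t$, and we put
$\sigma(r)=\sum r_t$. If $p=\infty$, the only place values are $1$ and $l$,
and $\fl{x/p}=0$. Note that $Q_0+\dots+Q_{t-1}<Q_t$.

Let $E$ be the natural module, with exterior powers $\Lambda^aE$ and divided
powers $D^aE=\Delta(a,0,\dots,0)$. For a composition $\alpha$ we write
$\Lambda^\alpha E=\Lambda^{\alpha_1}E\otimes\Lambda^{\alpha_2}E\otimes\cdots$,
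and similarly $D^\alpha E$. The transpose of a partition $\nu$ is $\nu'$. We
use the following known facts.

\medskip\noindent
(A) \emph{Tensor products.} The category of $G$-modules is rigid and braided
(see~\cite{Hay} in the quantum case). Tensor products of good modules are
good. Hence tilting modules are closed under tensor products and duals, and
$\gfd(M\otimes N)\le\gfd M+\gfd N$ \cite[proposition 3.4]{FP}. There is a
scalar $\zeta\neq0$ such that $\zeta^{ac}$ times the braiding
$\Lambda^cE\otimes\Lambda^aE\to\Lambda^aE\otimes\Lambda^cE$ commutes with
multiplication into $\Lambda^{a+c}E$. Classically this is the usual sign rule.

\medskip\noindent
(B) \emph{Exterior and divided powers} \cite[2.1, 3.3, 4.8]{Dbk}. The modules
$\Lambda^\alpha E$ are tilting, and $\Lambda^{\mu'}E$ has highest weight $\mu$
and has $T(\mu)$ as a summand. For the compositions $\alpha$ of $r$ with at
most $n$ parts, the $D^\alpha E$ are projective $S(n,r)$-modules whose sum is
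a generator, and $\Hom(D^\alpha E,N)$ is the weight space $N_\alpha$. The
module $D^rE$ is a summand of $\bigotimes_t(D^{Q_t}E)^{\otimes r_t}$, since the
corresponding (Gaussian) multinomial coefficient is non-zero in $k$.

\medskip\noindent
(C) \emph{Bar complexes.} The exterior and symmetric algebras of $E$ have PBW
bases and so are Koszul~\cite{Pri}. Hence for $r\ge1$ there are exact sequences
$$0\to D^rE\to B_r\to\dots\to B_1\to0,\qquad
0\to C_1\to\dots\to C_r\to\Lambda^rE\to0 .$$
Here $B_s=\bigoplus\Lambda^\alpha E$ and $C_s=\bigoplus D^\alpha E$, with
$\alpha$ running over the compositions of $r$ into $s$ positive parts. The
maps $B_s\to B_{s-1}$ are the alternating sums of the multiplications of
adjacent factors.

\medskip\noindent
(D) \emph{Simple modules} \cite[3.2, 4.3, 4.4]{Dbk}. Let $\nu$ be a partition
of $r$ and let $m\ge r$. We call $\nu$ \emph{restricted} if
$\nu_i-\nu_{i+1}<l$ for all $i$. This holds if and only if the $G(m)$-module
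$L(\nu)$ has a non-zero $(1^r)$-weight space. In general $\nu=\nu^0+l\nu^1$ for
unique partitions $\nu^0$, $\nu^1$ with $\nu^0$ restricted, and
$L(\nu)\cong L(\nu^0)\otimes\bar L(\nu^1)\frob$.

\medskip\noindent
(E) \emph{Ringel duality} (\cite{Rin}, \cite[section 3]{Dtilt},
\cite[4.1, 4.2, A4]{Dbk}). Let $m\ge r$, and let $\Pi$ be the set of
partitions $\nu$ of $r$ with $\nu_1\le n$, a saturated set of weights for
$G(m)$. The Ringel dual of $S(n,r)$ is Morita equivalent to $S(\Pi)$. The
resulting functor preserves $\Ext$ groups between good $S(n,r)$-modules. It
takes $T(\nu')$ to the projective cover $P(\nu)$ of $L(\nu)$ over $S(\Pi)$,
and it takes an injective cogenerator to a characteristic tilting module. The
multiplicity of $T(\nu')$ as a summand of $\Lambda^\alpha E$ is
$\dim L(\nu)_\alpha$.

\medskip\noindent
(F) \emph{Small rank.} If $1\le n<l$ then $g(n,r)=(n-1)\fl{r/l}$
\cite[theorems 5.8 and 6.1]{P2}. If $l=2$ then $g(2,r)\ge\fl{r/2p}$
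\cite[theorems 3.7 and 3.10]{P1}. In characteristic zero $\bar g(n,r)=0$.

\medskip\noindent
(G) \emph{Global dimension.} The algebra $S(n,r)$ is quasi-hereditary, with a
duality $^\circ$ fixing the simple modules and the tilting modules. For such
an algebra the global dimension is twice the projective dimension of the
characteristic tilting module~\cite[corollary 1]{MO}. By
lemma~\ref{lem:basic}(i) below this says that $\glob S(n,r)=2g(n,r)$.

\section{Ringel Duality}

We first express $g(n,r)$ in terms of simple modules for a group of large
rank.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] For $M\ne0$, $\gfd M$ is the largest $i$ such that
$\Ext^i(T,M)\ne0$ for some tilting module $T$. If $M$ is an $S(\Pi)$-module
then $T$ may be taken to be one too.
\item[(ii)] The number $g(n,r)$ is the good filtration dimension of a
projective generator for $S(n,r)$. Hence it is the maximum of
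$\gfd D^\lambda E$ over the compositions $\lambda$ of $r$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d=\gfd M$. Then $\Ext^i(X,M)=0$ for $i>d$ whenever $X$ has a Weyl
filtration. As $T(\lambda)/\Delta(\lambda)$ has a Weyl filtration, the map
$\Ext^d(T(\lambda),M)\to\Ext^d(\Delta(\lambda),M)$ is onto. This gives (i). If
$d=g(n,r)$ and $P\to M$ is a projective cover, then
$\Ext^d(\Delta(\lambda),P)\to\Ext^d(\Delta(\lambda),M)$ is onto, because the
kernel of the cover has good filtration dimension at most $d$. This gives
(ii).
\end{proof}

\begin{propn}\label{propn:ringel}
Let $n\ge1$ and $m\ge r$. Then $g(n,r)$ is the maximum of the good filtration
dimensions of the $G(m)$-modules $L(\nu)$, where $\nu$ runs over the
partitions of $r$ with $\nu_1\le n$. If $\nu$ attains the maximum, then
$$\Ext^{g(n,r)}_{G(n)}\bigl(T(\nu'),D^\lambda E\bigr)\ne0$$
for some composition $\lambda$ of $r$.
\end{propn}
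\begin{proof}
Let $I$ be an injective cogenerator for $S(n,r)$, and let $U$ be the
corresponding characteristic tilting module for $S(\Pi)$, as in (E). For
$\nu\in\Pi$ we have
$$\Ext^i\bigl(U,P(\nu)\bigr)\cong\Ext^i\bigl(I,T(\nu')\bigr)\cong
\Ext^i\bigl(T(\nu'),I^\circ\bigr).$$
By lemma~\ref{lem:basic}(i), the maximum $d$ in the statement is the
projective dimension of $U$. So these groups vanish for $i>d$. If
$\gfd L(\nu)=d$, then $\Ext^d(U,P(\nu))$ maps onto $\Ext^d(U,L(\nu))\ne0$. As
$I^\circ$ is a projective generator, both claims follow from
lemma~\ref{lem:basic} and (B).
\end{proof}

\begin{defn}
A non-zero tilting $G(n)$-module $\Omega$ is \emph{divisible} if for every $b$
with $0\le b\le n$ it is a summand of $\Lambda^bE\otimes T$ for some tilting
module $T$.
\end{defn}

\begin{cor}\label{cor:divisible}
Suppose that the maximum in proposition~\ref{propn:ringel} is attained at a
restricted partition $\nu$ with $\nu_1=n$. Then there are a divisible tilting
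module $\Omega$ and a composition $\lambda$ of $r$ such that
$\gfd(D^\lambda E\otimes\Omega)\ge g(n,r)$.
\end{cor}
\begin{proof}
Put $\Omega=T(\nu')^*$. The inequality follows from the proposition, so we
need only check that $\Omega$ is divisible.

Let $0\le b\le n$ and $\alpha=(n-b,b,\nu_2,\nu_3,\dots)$, with any zero part
omitted. Let $V$ be the natural module for $G(m)$. The multiplication
$V^{\otimes r}\to D^\nu V$ is surjective on the $(1^r)$-weight space, and
there is a surjection $D^\nu V\to L(\nu)$. By (D) the composite
$V^{\otimes r}\to L(\nu)$ is non-zero. It factors through $D^\alpha V$, so
$L(\nu)_\alpha\ne0$. By (E), $T(\nu')$ is a summand of $\Lambda^\alpha E$. Now
dualise, and use $(\Lambda^{n-b}E)^*\cong\Lambda^bE\otimes\det^{-1}$.
\end{proof}

\section{The Frobenius Twist and a Lower Bound}

\begin{lem}\label{lem:twist}
Let $N\ne0$ be a polynomial $\bar G(m)$-module of degree $r$, where $m\ge lr$.
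Then $\gfd N\frob=(l-1)r+\gfd N$.
\end{lem}
\begin{proof}
Here $E$ is the natural module for $G(m)$. Let $\gamma$ be a composition of
$lr$. Tensoring together copies of the second sequence in (C) gives a
projective resolution of $\Lambda^\gamma E$. So
$\Ext^{lr-s}(\Lambda^\gamma E,N\frob)$ is the cohomology of a complex whose
term of index $s$ is $\bigoplus_\alpha(N\frob)_\alpha$, where $\alpha$ runs
over the refinements of $\gamma$ into $s$ positive parts. This term is zero
for $s>r$.

If $N=\Lambda^r\bar E$, the term is zero unless $s=r$, and so
$\gfd N\frob\le(l-1)r$. By (A) and (B) the same bound holds for every
polynomial tilting module $N$. A good polynomial module has a finite left
resolution by polynomial tilting modules~\cite{Rin}, so the bound holds for
good $N$. A good resolution now gives $\gfd N\frob\le(l-1)r+\gfd N$ in general.

For the reverse inequality, fix a partition $\mu$ of $r$ and consider the
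functors
$$H^i(N)=\Ext^{(l-1)r+i}\bigl(\Lambda^{l\mu'}E,N\frob\bigr)$$
on $\bar S(m,r)$-modules. They vanish for $i<0$, and for $i>0$ they vanish on
good modules, and so on injective ones. Hence $H^0$ is left exact, say
$H^0\cong\Hom(X,-)$, and $H^i\cong\Ext^i(X,-)$. The module $X$ has a Weyl
filtration, since $\Ext^1(X,-)$ vanishes on good modules.

For $\gamma=l\mu'$ the complex above has the same terms as the complex
computing $\Ext^{r-s}(\Lambda^{\mu'}\bar E,N)$. Comparing Euler
characteristics, we find that $\Hom(X,N)$ and $\Hom(\Lambda^{\mu'}\bar E,N)$
have the same dimension for good $N$. So $X$ and $\Lambda^{\mu'}\bar E$ have
the same Weyl factors. In particular $X$ has highest weight $\mu$, and it has
a submodule $\bar\Delta(\mu)$ such that the quotient has a Weyl filtration.

Now let $d=\gfd N$ and choose $\mu$ with $\Ext^d(\bar\Delta(\mu),N)\ne0$. This
group is a quotient of $\Ext^d(X,N)=H^d(N)$, so $\gfd N\frob\ge(l-1)r+d$.
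\end{proof}

\begin{lem}\label{lem:subadd}
\begin{enumerate}
\item[(i)] $\delta(n_1+n_2,x+y)\le\delta(n_1,x)+\delta(n_2,y)$. In particular
$\delta(n,r)$ is weakly decreasing in $n$.
\item[(ii)] $\delta(ln,lr)\le\bar\delta(n,r)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $n_1,n_2,n\ge1$.

(i) Restrict to the Levi subgroup $G(n_1)\times G(n_2)$, so that
$E=E_1\oplus E_2$. The modules $\Lambda^\alpha E$ restrict to tilting modules.
Using left tilting resolutions as above, we see that good polynomial modules
restrict to good modules. So restriction does not increase the good filtration
dimension of a polynomial module. Choose $\alpha$ and $\beta$ with
$\gfd D^\alpha E_1=g(n_1,x)$ and $\gfd D^\beta E_2=g(n_2,y)$. The restriction
of $D^\alpha E\otimes D^\beta E$ has the summand
$D^\alpha E_1\boxtimes D^\beta E_2$. By the K\"unneth formula this summand has
good filtration dimension $g(n_1,x)+g(n_2,y)$.

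(ii) Take $m\ge lr$ and $\nu$ with $\nu_1\le n$ and
$\gfd\bar L(\nu)=\bar g(n,r)$. Since $L(l\nu)=\bar L(\nu)\frob$,
proposition~\ref{propn:ringel} and lemma~\ref{lem:twist} give
$g(ln,lr)\ge(l-1)r+\bar g(n,r)$.
\end{proof}

The next definition records the bound obtained by combining this lemma
with~(F).

\begin{defn}\label{defn:coins}
A \emph{type} of level $t$ is a pair $(t,a)$, where $Q_t$ is a place value and
either $1\le a<\rho_t$ or $a=\rho_t=2$. In the second case the type is
\emph{exceptional}. Its \emph{width} is $aQ_t$. A type issues two kinds of
\emph{coin}. The first has value $Q_t$ and cost $1$. The second has
\begin{itemize}
\item value $Q_{t+1}$ and cost $\rho_t-a+1$, if the type is not exceptional;
\item value $Q_{t+2}$ and cost $2p-1$, if the type is exceptional.
\end{itemize}
When $p=\infty$ we omit coins whose value is not a place value.

A \emph{payment} of $r$ is a finite list of types, together with a multiset of
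coins issued by them whose total value is $r$. Its width is the sum of the
widths of the types, and its cost is the sum of the costs of the coins. We let
$c(n,r)$ be the least cost of a payment of $r$ of width at most $n$, with
$c(n,r)=\infty$ if there is no such payment.
\end{defn}

\begin{propn}\label{propn:lower}
We have $\delta(n,r)\le c(n,r)$.
\end{propn}
\begin{proof}
By lemma~\ref{lem:subadd}(i) it is enough to consider a payment with a single
type $(t,a)$. Let its value be $yQ_t$. Its cost is at least
$y-(a-1)\fl{y/\rho_t}$, or at least $y-\fl{y/2p}$ if the type is exceptional.
By (F) this is at least $\delta(a,y)$ if $t=0$, and at least $\bar\delta(a,y)$
if $t\ge1$. In the latter case $\bar\delta(a,y)\ge\delta(aQ_t,yQ_t)$, by $t$
applications of lemma~\ref{lem:subadd}(ii).
\end{proof}

We fix the following notation for the rest of the paper. Given $n\ge1$, let
$Q=Q_h$ be the largest place value not exceeding $n$, put $\rho=\rho_h$, and
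write
\begin{equation}\label{eq:notation}
n=aQ+n',\qquad r=jQ+r',\qquad 0\le n',r'<Q .
\end{equation}
Thus $1\le a<\rho$, and $\rho=p$ if $h\ge1$. Put
$$u_b(j)=j-(b-1)\fl{j/\rho}\quad(1\le b\le a),\qquad u_0(j)=2j,\qquad
u_*(j)=2j-\fl{j/\rho},$$
and let $\psi_b(r)=u_b(j)+\sigma(r')$ for $b\in\{0,\dots,a\}\cup\{*\}$. We use
$\psi_0$ and $\psi_*$ only when $h\ge1$. Each of these functions $\psi$
satisfies $\psi(r)=\sum r_t\psi(Q_t)$ and $\psi(Q_{t+1})\le\rho_t\psi(Q_t)$.
Carrying in an addition therefore does not increase $\psi$, and so
$\psi(x+y)\le\psi(x)+\psi(y)$.

\begin{lem}\label{lem:recursion}
The number $c(n,r)$ is the least of those of the following numbers which
apply:
\begin{enumerate}
\item[(a)] $u_a(j)+c(n',r')$;
\item[(b)] $\psi_{a-1}(r)$, if $h\ge1$;
\item[(c)] $u_*(j)+1+c(n',r'-Q/2)$, if $h\ge1$, $a=1$, $\rho_{h-1}=2$ and
$r'\ge Q/2$.
\end{enumerate}
\end{lem}
\begin{proof}
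Each number is the cost of a payment when it is finite. For (a), adjoin the
type $(h,a)$ to a payment of $r'$. For (c), adjoin the exceptional type
$(h-1,2)$ to a payment of $r'-Q/2$. For (b) with $a\ge2$, use $(h,a-1)$ and the
types $(t,1)$ with $t<h$. For (b) with $a=1$, use $(h-1,\rho_{h-1}-1)$ and the
types $(t,1)$ with $t<h-1$.

Conversely, take a payment of $r$ of width at most $n$. It has no type of
level above $h$ and no exceptional type of level $h$. Coins of total value
$yQ$ issued by its types of level $h$ cost at least $u_a(y)$. This settles the
case $h=0$, so let $h\ge1$.

In a payment of width less than $Q$, all values divide $Q$ and a coin of value
$Q$ costs at least $2$. If the total value is at least $Q$, then by taking the
coins in decreasing order of value we find some whose total value is exactly
$Q$. Hence
\begin{equation}\label{eq:remove}
c(n',x+Q)\ge c(n',x)+2\qquad\text{for all }x\ge0.
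\end{equation}
In the same way, if $\rho_{h-1}=2$ and $x<Q/2$, then $c(n',x+Q/2)\ge c(n',x)$.

\emph{Case 1: the types of level $h$ have total width $aQ$.} Let their coins
have total value $(j-z)Q$. The other types have total width at most $n'$. By
\eqref{eq:remove} the cost is at least $u_a(j-z)+2z+c(n',r')$, which is at
least (a).

\emph{Case 2: $a=1$ and there is an exceptional type $(h-1,2)$.} It has width
$Q$, so the other types have total width at most $n'$. Let its coins have
total value $yQ/2$. They cost at least $y-\fl{y/2\rho}$. If $y=2(j-z)+1$ and
$r'\ge Q/2$, the total cost is at least $u_*(j-z)+1+2z+c(n',r'-Q/2)$, which is
at least (c). Otherwise $y=2(j-z)$, or else $y=2(j-z)-1$ and $r'<Q/2$, where
$z\ge0$. Then $y-\fl{y/2\rho}\ge j-z$, and the other coins cost at least
$2z+c(n',r')$. So the total cost is at least (a).

\emph{Case 3: neither of the above.} We claim that a coin of value $v$ costs
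at least $\psi_{a-1}(v)$. This is clear if $v<Q$, or if $v=Q$ and $a\ge2$,
since then $\psi_{a-1}(v)=1$. If $a=1$, there is no type of level $h$ and no
exceptional type of level $h-1$. So $v\le Q$, and a coin of value $Q$ costs at
least $2=\psi_0(Q)$. If $a\ge2$ and $v>Q$, then $v=Q_{h+1}$, and the coin comes
from a type $(h,b)$ with $b<a$ or from an exceptional type $(h-1,2)$. Its cost
is then at least $\rho-a+2=\psi_{a-1}(v)$. This proves the claim. By
subadditivity the total cost is at least (b).
\end{proof}

\section{The Good Filtration Dimension of the Divided Powers}

In this section $G=G(n)$ and $\Omega$ is a non-zero tilting module. We put
$$\phi(r)=r-\gfd(D^rE\otimes\Omega).$$
Then $\phi(0)=0$, and $\phi(r)\ge1$ for $r\ge1$ by (C). Since $\Omega$ is a
summand of $\Omega\otimes\Omega^*\otimes\Omega$, fact (A) gives
$\gfd(M\otimes N\otimes\Omega)\le\gfd(M\otimes\Omega)+\gfd(N\otimes\Omega)$.
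Using (B) we obtain, for every composition $\lambda$ of $r$,
\begin{equation}\label{eq:digits}
r-\gfd(D^\lambda E\otimes\Omega)\ge\sum_i\phi(\lambda_i),\qquad
\phi(r)\ge\sum_t r_t\phi(Q_t).
\end{equation}

Write $A_i=\Lambda^iE$ and $A=\bigoplus A_i$.

\begin{lem}\label{lem:split}
Suppose that $1\le b<i\le n$ and $b+i>n$. Then the map
$$\pi:\bigoplus_{c=1}^bA_c\otimes A_{i-c}\otimes A_b\longrightarrow
A_i\otimes A_b$$
given by multiplying the first two factors is a split surjection. If $\Omega$
is divisible, the same is true with the last factor $A_b$ replaced by
$\Omega$.
\end{lem}
\begin{proof}
By Pieri's rule, the sections of a good filtration of $A_i\otimes A_b$ are the
modules $\nabla(\mu)$ with $\mu'=(i+b-c,c)$ and $i+b-n\le c\le b$, each
occurring once. Note that $c\ge1$. For such a $\mu$ consider the composite
$$\Delta(\mu)\to A_c\otimes A_{i+b-c}\to A_c\otimes A_{i-c}\otimes A_b\to
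A_i\otimes A_b .$$
The first map sends a highest weight vector to
$e_1\cdots e_c\otimes e_1\cdots e_{i+b-c}$, where $e_1,\dots,e_n$ is the
standard basis of $E$. The second is comultiplication, and the third is a
component of $\pi$. In the image of the highest weight vector, the basis
element $e_1\cdots e_i\otimes e_1\cdots e_c\,e_{i+1}\cdots e_{i+b-c}$ arises
from exactly one term and has non-zero coefficient. So the composite is
non-zero, and it spans $\Hom(\Delta(\mu),A_i\otimes A_b)$.

Thus $\Hom(\Delta(\mu),\pi)$ is onto for every dominant weight $\mu$. The
source and target of $\pi$ are good, so induction on the length of a
filtration shows that $\Hom(X,\pi)$ is onto whenever $X$ has a Weyl
filtration. Taking $X=A_i\otimes A_b$ gives a splitting. If $\Omega$ is a
summand of $A_b\otimes T$, the map for $\Omega$ is a direct summand of
$\pi\otimes1_T$, and so it splits too.
\end{proof}

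For $x\le y$ let $A[x,y]$ be the $A$-bimodule $A_{\ge x}/A_{>y}$. For such a
bimodule $M$, let $B(M;r)$ be the part of internal degree $r$ of the bar
complex. Its term in homological degree $s$ is
$$\bigoplus M_{\alpha_0}\otimes A_{\alpha_1}\otimes\dots\otimes A_{\alpha_s}
\qquad(\alpha_0+\dots+\alpha_s=r,\quad \alpha_1,\dots,\alpha_s\ge1).$$
Its differential is $\partial=\sum_{t=0}^{s-1}(-1)^t\partial_t$, where
$\partial_t$ multiplies the factors in positions $t$ and $t+1$. Put
$B(r)=B(A[0,0];r)$, which is zero for $r<0$. Then
$B(A[i,i];r)=A_i\otimes B(r-i)$. For $r\ge1$ the complex $B(r)$ is the one in
(C). Up to the sign of the differential, it is $B(A[1,n];r)$ with the
homological degree raised by one.

\begin{lem}\label{lem:homotopy}
For $c\ge1$, the chain map $A_c\otimes B(M;r-c)\to B(M;r)$ given by left
multiplication on $M$ is null-homotopic through $G$-homomorphisms.
\end{lem}
\begin{proof}
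In homological degree $s$, and for $0\le v\le s$, let $\eta_v$ move the factor
$A_c$ past the factors in positions $0,\dots,v$, using the rescaled braiding
from (A). Naturality of the braiding gives
$\partial_t\eta_v=\eta_{v-1}\partial_t$ for $t<v$, and
$\partial_t\eta_v=\eta_v\partial_{t-1}$ for $t>v+1$. The rescaled braiding
commutes with multiplication, so $\partial_v\eta_v=\partial_v\eta_{v-1}$ for
$v\ge1$, and $\partial_0\eta_0$ is the given map. Hence $\eta=\sum(-1)^v\eta_v$
satisfies $\partial\eta+\eta\partial=\partial_0\eta_0$.
\end{proof}

\begin{lem}\label{lem:step}
Let $r\ge1$. There is an integer $i$ with $1\le i\le\min(n,r)$ which has the
following properties.
\begin{enumerate}
\item[(i)] $\phi(r-i)\le\phi(r)-1$.
\item[(ii)] If $\Omega$ is divisible and $2i>n+1$, then
$\phi(r-f)\le\phi(r)-2$ for some $f$ with $i<f\le\min(n+1,r)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s=\phi(r)$, and choose a tilting module $T$ with
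$\Ext^{r-s}(T,D^rE\otimes\Omega)\ne0$. For a complex $X$ write $H_t(X)$ for the
homology of $\Hom_G(T,X\otimes\Omega)$. Sequences of complexes which are split
in each degree give long exact sequences for $H_*$. If $Y$ is tilting, then
$Y\otimes B(x)\otimes\Omega$ is a good resolution of
$Y\otimes D^xE\otimes\Omega$. Hence
\begin{equation}\label{eq:vanish}
H_t\bigl(Y\otimes B(x)\bigr)\cong\Ext^{x-t}(T,Y\otimes D^xE\otimes\Omega),
\quad\text{and this is zero for }t<\phi(x).
\end{equation}

We have $H_{s-1}(B(A[1,n];r))=H_s(B(r))\ne0$. Let $i\ge1$ be least such that
$H_{s-1}(B(A[1,i];r))\ne0$. The long exact sequence for
$A[i,i]\subseteq A[1,i]$ shows that
$$\theta:H_{s-1}\bigl(A_i\otimes B(r-i)\bigr)\to H_{s-1}\bigl(B(A[1,i];r)\bigr)$$
is onto, and so is non-zero. Thus $i\le r$, and (i) follows from
\eqref{eq:vanish}.

Suppose that (ii) fails. Put $b=n+1-i$, so that $1\le b<i$, and let
$1\le c\le b$. Consider the chain maps
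$$A_c\otimes B(A[i-c,i];r-c)\xrightarrow{\ \kappa\ }
A_c\otimes A_{i-c}\otimes B(r-i)\xrightarrow{\ \pi_c\ }
A_i\otimes B(r-i)\longrightarrow B(A[1,i];r),$$
where $\kappa$ is induced by the quotient map $A[i-c,i]\to A[i-c,i-c]$ and
$\pi_c$ is multiplication. The composite is the restriction of the map in
lemma~\ref{lem:homotopy}, for $M=A[1,i]$, to a subcomplex. So it induces zero
on $H_{s-1}$.

The kernel of $\kappa$ has a filtration with sections
$A_c\otimes A_{i-c+e}\otimes B(r-i-e)$ for $1\le e\le c$. Here $i<i+e\le n+1$.
Since (ii) fails, either $r-i-e<0$ or $\phi(r-i-e)>s-2$. By \eqref{eq:vanish},
$H_{s-2}$ vanishes on every section, and hence on the kernel. So $\kappa$ is
surjective on $H_{s-1}$, and $\theta$ vanishes on the image of
$H_{s-1}(\pi_c)$.

On the other hand, use the braiding to move $\Omega$ past $B(r-i)$.
Lemma~\ref{lem:split} then shows that $\bigoplus_{c=1}^b\pi_c\otimes1_\Omega$
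is a split surjection of complexes. So the images of the maps $H_{s-1}(\pi_c)$
span the source of $\theta$. Hence $\theta=0$, a contradiction.
\end{proof}

\begin{propn}\label{propn:bounds}
We use the notation \eqref{eq:notation}.
\begin{enumerate}
\item[(i)] For every $\Omega$ we have $\phi\ge\psi_a$.
\end{enumerate}
Suppose further that $\Omega$ is divisible and $h\ge1$.
\begin{enumerate}
\item[(ii)] If $a\ge2$ and $n'<Q-Q_{h-1}$, then $\phi\ge\psi_{a-1}$.
\item[(iii)] If $a=1$ and $n'+1<Q-Q_{h-1}$, then $\phi\ge\psi_0$.
\item[(iv)] If $a=1$ and $n'+1<Q$, then $\phi\ge\psi_*$.
\end{enumerate}
\end{propn}
\begin{proof}
Let $\psi$ be the function in question, and suppose that $r$ is least with
$\phi(r)<\psi(r)$. By \eqref{eq:digits}, $r$ is a place value. As
$\phi(r)\ge1$, we have $\psi(r)\ge2$. Take $i$ as in lemma~\ref{lem:step}. By
the minimality of $r$,
\begin{equation}\label{eq:i}
\psi(r-i)\le\psi(r)-2 .
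\end{equation}
If $\Omega$ is divisible and $2i>n+1$, there is also an $f$ with
\begin{equation}\label{eq:f}
i<f\le\min(n+1,r),\qquad\psi(r-f)\le\psi(r)-3 .
\end{equation}
We shall write integers $x\ge1$ in the form $x=vQ-w$ with $v\ge1$ and
$0\le w<Q$. Observe that $\sigma(w)\ge2$ if $Q_{h-1}<w<Q$.

In cases (i) and (ii), $\psi(r)\ge2$ forces $r\ge Q_{h+1}$, so that $\rho$
divides $j$. For $v\le\rho$ and $1\le b\le a$ we then have
$$\psi_b(r-x)=\psi_b(r)+b-1-v+\sigma(w).$$
For $x=i\le n$, either $v\le a$, or $v=a+1\le\rho$ and $w\ge Q-n'>0$. In case
(i) this gives $\psi(r-i)\ge\psi(r)-1$, contrary to \eqref{eq:i}.

In case (ii), \eqref{eq:i} says that $\sigma(w)\le v-a$. If $v=a+1$ then
$w>Q_{h-1}$, so $\sigma(w)\ge2$, which is impossible. Hence $i=aQ$. Then
$2i>n+1$, so $f$ exists, and $aQ<f\le n+1<(a+1)Q$. For $x=f$ we have $v=a+1$
and $w>0$. So $\psi(r-f)\ge\psi(r)-2$, contrary to \eqref{eq:f}.

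In cases (iii) and (iv) we have $n+1<2Q$ and $r\ge Q$. If $r=Q$ then
$\psi(r)=2$, so \eqref{eq:i} gives $i=Q$. Then \eqref{eq:f} gives $Q<f\le r$,
which is absurd. Hence $r\ge Q_{h+1}$. Put $\epsilon=0$ in case (iii) and
$\epsilon=1$ in case (iv). For $v\in\{1,2\}$ we have
$$\psi(r-x)=\psi(r)-2v+\epsilon+\sigma(w).$$
So \eqref{eq:i} forces $i\ge Q$, and $f$ exists. For $x=f$ we have $v=2$ and
$w\ge Q-n'-1>0$, and \eqref{eq:f} says that $\epsilon+\sigma(w)\le1$. This is
impossible in case (iv). It is also impossible in case (iii), where
$w>Q_{h-1}$.
\end{proof}

\begin{cor}\label{cor:upper}
If $\Omega$ is divisible and $\lambda$ is a composition of $r$, then
$\gfd(D^\lambda E\otimes\Omega)\le r-c(n,r)$.
\end{cor}
\begin{proof}
By \eqref{eq:digits} and the subadditivity of the functions $\psi$, it is
enough to find one of them with $\phi\ge\psi$ and $\psi(r)\ge c(n,r)$. We use
proposition~\ref{propn:bounds} for the first inequality and
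lemma~\ref{lem:recursion} for the second. Payments with types $(t,1)$ show that
$c(n',x)\le\sigma(x)$ whenever $x<Q_t$ and $n'\ge Q_0+\dots+Q_{t-1}$.

If $n'\ge Q_0+\dots+Q_{h-1}$, then $c(n,r)\le\psi_a(r)$ by (a), and we use (i).
So we may assume that $h\ge1$ and $n'+1\le Q_0+\dots+Q_{h-1}<2Q_{h-1}$.

Let $a\ge2$. If $\rho_{h-1}\ge3$ then $n'<Q-Q_{h-1}$. If $\rho_{h-1}=2$, then
$\rho_{h-1}\ne\rho$, so $h=1$ and $n'=0<Q-Q_0$. In both cases we use (ii) and
(b).

Let $a=1$. If $n'+1<Q-Q_{h-1}$ we use (iii) and (b). Otherwise $\rho_{h-1}=2$
and $Q/2\le n'+1<Q$, so (iv) applies. Moreover $c(n',x)\le\sigma(x)$ for all
$x<Q/2$. If $r'<Q/2$, then (a) gives $c(n,r)\le j+\sigma(r')\le\psi_*(r)$. If
$r'\ge Q/2$, then (c) gives $c(n,r)\le u_*(j)+1+\sigma(r'-Q/2)=\psi_*(r)$.
\end{proof}

\section{The Global Dimension of $S(n,r)$}

\begin{thm}\label{thm:main}
In both the classical and the quantum case, and for all $n\ge1$ and $r\ge0$,
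the good filtration dimension of $S(n,r)$ is $r-c(n,r)$, and
$$\glob S(n,r)=2\bigl(r-c(n,r)\bigr).$$
\end{thm}
\begin{proof}
By (G) and proposition~\ref{propn:lower}, it remains to prove that
$\delta(n,r)\ge c(n,r)$. We argue by induction on $r$, for the two cases
together. The case $r=0$ is trivial, so let $r\ge1$. Choose a partition $\nu$
attaining the maximum in proposition~\ref{propn:ringel}, with $m=r$, and write
$\nu=\nu^0+l\nu^1$ as in (D).

Suppose that $\nu^1\ne0$, and let $x=|\nu^0|$ and $y=|\nu^1|$. Both are less
than $r$. By (A), (D), lemma~\ref{lem:twist} and
proposition~\ref{propn:ringel},
$$g(n,r)=\gfd L(\nu)\le g(\nu^0_1,x)+(l-1)y+\bar g(\nu^1_1,y).$$
Equivalently, $\delta(n,r)\ge\delta(\nu^0_1,x)+\bar\delta(\nu^1_1,y)$. If
$p<\infty$, induction shows that the right hand side is at least
$c(\nu^0_1,x)+\bar c(\nu^1_1,y)$. Raising every level by one turns a classical
payment into a payment for $G$ of the same cost, whose width and value are
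multiplied by $l$. Since $\nu^0_1+l\nu^1_1\le n$ and $x+ly=r$, we obtain
$\delta(n,r)\ge c(n,r)$. If $p=\infty$, then $\bar\delta(\nu^1_1,y)=y$. We
reach the same conclusion by using $y$ coins of value $l$ issued by the type
$(1,1)$.

Suppose instead that $\nu$ is restricted. By proposition~\ref{propn:ringel} we
have $g(\nu_1,r)=g(n,r)$, and $\nu$ attains the maximum for $G(\nu_1)$ as well.
Corollaries~\ref{cor:divisible} and~\ref{cor:upper}, applied to $G(\nu_1)$,
give $\delta(n,r)=\delta(\nu_1,r)\ge c(\nu_1,r)\ge c(n,r)$.
\end{proof}

For the rest of this section we are in the classical case.
Theorem~\ref{thm:main} and lemma~\ref{lem:recursion} give the following
explicit form of the result.

\begin{thm}\label{thm:classical}
Let $k$ have characteristic $p>0$, let $Q$ be the largest power of $p$ not
exceeding $n$, and write $n=aQ+n'$ and $r=jQ+r'$ with $0\le n',r'<Q$. Then
$\glob S(n,r)=2\bigl(r-\delta(n,r)\bigr)$, where $\delta$ is determined by
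$\delta(0,0)=0$, $\delta(0,r)=\infty$ for $r>0$, and the following rules.
\begin{enumerate}
\item[(i)] If $a\ge2$ then
$$\delta(n,r)=j-(a-1)\fl{j/p}+\min\{\delta(n',r'),\ \sigma(r')+\fl{j/p}\}.$$
\item[(ii)] If $a=1$, and $p$ is odd or $r'<Q/2$, then
$$\delta(n,r)=j+\min\{\delta(n',r'),\ \sigma(r')+j\}.$$
\item[(iii)] If $p=2$ and $r'\ge Q/2$ then
$$\delta(n,r)=j+\min\{\delta(n',r'),\ \sigma(r')+j,\
\lceil j/2\rceil+1+\delta(n',r'-Q/2)\}.$$
\end{enumerate}
\end{thm}

For example, in characteristic $2$,
$$\glob S(4,r)=\begin{cases}
3r/2&\text{if }r\equiv0\pmod4,\\
r+2\fl{r/8}&\text{if }r\equiv2\pmod4,\\
r-1&\text{if $r$ is odd.}
\end{cases}$$
The next corollary is the case $Q=p$ of the theorem.

\begin{cor}
Let $p\le n<p^2$ and $a=\fl{n/p}$. If $p\nmid n$ or $p\mid r$, then
$$\glob S(n,r)=2(p-1)\fl{r/p}+2(a-1)\fl{r/p^2}.$$
If $p\mid n$ and $p\nmid r$, then
$$\glob S(n,r)=\begin{cases}
2(p-1)\fl{r/p}+2(a-2)\fl{r/p^2}&\text{if }n>p,\\
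2(p-2)\fl{r/p}&\text{if }n=p>2,\\
2\fl{r/4}&\text{if }n=p=2.
\end{cases}$$
\end{cor}

We can also say exactly when Totaro's upper bound is attained, and give a bound
which takes account of $n$.

\begin{cor}
Let $r=\sum r_tp^t$ be the base $p$ expansion of $r$, and let $Q=p^h$.
\begin{enumerate}
\item[(i)] We have $\glob S(n,r)=2(r-\sigma(r))$ if and only if
$n\ge\sum_{t:\,r_t\ne0}p^t$.
\item[(ii)] We have
$$\glob S(n,r)\le2(p-1)\sum_{t=1}^h\fl{r/p^t}+2(a-1)\fl{r/p^{h+1}},$$
with equality if $n'\ge\sum_{t<h:\,r_t\ne0}p^t$. In particular equality holds
if $Q$ divides $r$.
\end{enumerate}
\end{cor}
\begin{proof}
A payment of $r$ has at least $\sigma(r)$ coins, with equality only if it has
$r_t$ coins of value $p^t$ for each $t$. A coin of value $p^t$ and cost $1$
needs a type of level $t$, and the narrowest such type is $(t,1)$. This proves
(i). The right hand side in (ii) is $2(r-\psi_a(r))$. So the inequality follows
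from proposition~\ref{propn:bounds}(i) with $\Omega=k$, together with
\eqref{eq:digits} and lemma~\ref{lem:basic}(ii). Under the stated condition
$c(n',r')\le\sigma(r')$, and lemma~\ref{lem:recursion}(a) gives equality.
\end{proof}

\section{The quantum case}\label{sect:quantum}

Let $q$ be a primitive $l$th root of unity with $l\ge2$, and write $S_q(n,r)$
for the $q$-Schur algebra. If $q$ is not a root of unity this algebra is
semisimple, and if $q=1$ it is the classical one, so no other values of $q$
need be considered. Recall that $\sigma$ is now the digit sum for the place
values $1,l,lp,lp^2,\dots$.

\begin{thm}\label{thm:quantum}
We have $\glob S_q(n,r)=2\bigl(r-\delta(n,r)\bigr)$, where $\delta(0,0)=0$,
$\delta(0,r)=\infty$ for $r>0$, and $\delta(n,r)=r-(n-1)\fl{r/l}$ for
$1\le n<l$. For $n\ge l$, let $Q$ be the largest place value not exceeding
$n$, and write $n=aQ+n'$ and $r=jQ+r'$ with $0\le n',r'<Q$. If $a\ge2$ then
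$$\delta(n,r)=j-(a-1)\fl{j/p}+\min\{\delta(n',r'),\ \sigma(r')+\fl{j/p}\}.$$
If $a=1$ then
$$\delta(n,r)=j+\min\{\delta(n',r'),\ \sigma(r')+j,\
j-\fl{j/p}+1+\delta(n',r'-Q/2)\},$$
where the last term is present only if $Q/2$ is a place value and $r'\ge Q/2$.
\end{thm}
\begin{proof}
Combine theorem~\ref{thm:main} with lemma~\ref{lem:recursion}, noting that
$\rho_{h-1}=2$ if and only if $Q/2$ is a place value.
\end{proof}

So for $n\ge l$ the answer can depend on the characteristic of $k$ as well as
on $l$. In characteristic zero it takes a simple form.

\begin{cor}
If $k$ has characteristic zero then
$$\glob S_q(n,r)=\begin{cases}
2(l-2)\fl{r/l}&\text{if $n=l$ and $l\nmid r$,}\\
2\bigl(\min(n,l)-1\bigr)\fl{r/l}&\text{otherwise.}
\end{cases}$$
\end{cor}
\begin{proof}
We may assume that $n\ge l$. Then $Q=l$, $j=\fl{r/l}$ and $\sigma(r')=r'$.
Also $\delta(n',r')=r'$, unless $n'=0<r'$, in which case it is infinite. The
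theorem gives $\delta(n,r)=2j+r'$ if $n=l$ and $r'>0$, and $\delta(n,r)=j+r'$
otherwise.
\end{proof}

\end{document}
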